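\documentclass{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\defin}[1]{\textbf{\emph{#1}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\supp}{\mathrm{Supp}}
\newcommand{\Weff}{W^{s}_{\mathrm{eff}}}

\begin{document}
\title[Typical orbits of non-computable measures]{A constructive recurrence lemma. Constructing typical orbits without computing the invariant measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct computable points which have the typical statistical behavior of a computable dynamical system, without assuming that the invariant measure is computable. It is enough that the typical orbits of an ergodic measure attract, at a computable speed, a set which is not negligible for some computable measure.

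We obtain computable typical points for every ergodic absolutely continuous invariant measure, every hyperbolic SRB measure, and every physical measure of a smooth interval map with non-flat critical points. For arbitrary physical measures the statement is false: there is a computable $C^\infty$ diffeomorphism of the two-torus with a physical measure whose basin has full Lebesgue measure and contains no computable point.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The ergodic theorem describes the statistics of almost every orbit of a dynamical system. A computer can only be given a countable set of initial conditions, the computable points, and a statement valid almost everywhere says nothing about them. This led Galatolo, Hoyrup and Rojas \cite{GHR09} to the following question.

\begin{problem}\label{problem}
Let $\mu$ describe a typical statistical behavior of a computable map $T$. Is there a computable point whose orbit is distributed according to $\mu$, and how can it be found?
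\end{problem}

They call such points \emph{pseudorandom}. They proved that pseudorandom points exist when $\mu$ is computable and ergodic and the averaged correlations decay like $1/\ln^2 n$, with computable constants. In \cite{GHR10} they removed the condition on correlations, using the fact, due to Avigad, Gerhardy and Towsner \cite{AGT10}, that the averages in a computable ergodic system converge effectively. To our knowledge this is the most general answer so far: \emph{a computable ergodic measure has computable typical points}.

The remaining hypothesis is a serious one. It is the main point to be checked in the applications of \cite{GHR09}, and it can fail. Computable maps may have non-computable physical measures \cite{GHR11}, even in the quadratic family, as Rojas and Yampolsky have shown \cite{RY19,RY25}. The hypothesis is also built into the method. The points are produced by a constructive Borel-Cantelli lemma, which needs a computable speed of convergence, and a computable orbit whose averages converge at a computable speed has a computable limit measure.

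In this paper we replace summability by recurrence. The following is an informal version of Theorem \ref{thm_rec}.

\medskip
\noindent\textbf{Theorem A.} \emph{Let $F_n$ be a computable sequence of functions converging to a constant, almost everywhere for some measure $\lambda$. Suppose that $F_n$ is asymptotically invariant under a computable family of maps which is recurrent for $\lambda$, and that $\lambda$ is not singular with respect to some computable measure. Then $F_n$ converges to this constant at some computable point.}
\medskip

The measure $\lambda$, the limit and the speed of convergence may all be non-computable. The idea is to certify that an open set still contains good points by checking that \emph{most orbits visit it early}. This can be verified by a finite computation with the reference measure. It is sufficient, because an orbit with good averages still has good averages when a short initial piece is deleted.

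\medskip
\noindent\textbf{Computable typical points for measures that cannot be computed.} The precise form of Theorem A also allows $\lambda$ to be singular, provided that it attracts the reference measure. This gives our main result (Theorem \ref{thm_main} and Section \ref{sec_examples}).

\medskip
\noindent\textbf{Theorem B.} \emph{Let $T$ be a computable map and $\mu$ an ergodic invariant probability measure. Suppose that there is a computable measure $m$ such that the orbits of each set of full $\mu$-measure attract, at a computable speed, a set of positive $m$-measure. Then the computable $\mu$-typical points are dense in the support of $\mu$. This applies to}
\begin{enumerate}
\item \emph{every ergodic measure which is not singular with respect to some computable measure, in particular every ergodic absolutely continuous invariant measure;}
\item \emph{every ergodic SRB measure without zero Lyapunov exponents of a computable $C^2$ diffeomorphism.}
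\end{enumerate}
\medskip

The case $m=\mu$ is the theorem of \cite{GHR10}, so we also get a proof of that theorem which uses no estimate on the speed of convergence.

\medskip
\noindent\textbf{Physical measures.} The answer to Problem \ref{problem} that one would like best is that \emph{every} physical measure of a computable smooth map has a computable typical point. We prove this for interval maps with non-flat critical points and disprove it on surfaces (Theorems \ref{thm_interval} and \ref{thm_counter}).

\medskip
\noindent\textbf{Theorem C.} \emph{Every physical measure of a computable $C^2$ interval map with finitely many critical points, all non-flat, has a computable typical point. On the other hand, there is a computable $C^\infty$ diffeomorphism of the two-torus with an ergodic measure for which Lebesgue almost every point is typical, but no computable point is.}
\medskip

Thus the non-computable statistics found by Rojas and Yampolsky are realized by computable orbits. A variant of the counterexample shows that the words ``at a computable speed'' cannot be removed from Theorem B.

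We remark that some ingredients have earlier sources. The construction of a computable point from shrinking balls follows \cite{GHR09}. Ergodicity was used to strengthen tests of fixed measure by Ku\v{c}era, and later in \cite{BDHMS12}; that work concerns Martin-L\"of random points for computable measures. Our counterexamples combine a non-computable attracting point, as in \cite{GHR11}, with the idea of disturbing ergodic averages on the sets of a randomness test, used by Franklin and Towsner \cite{FT14} for measure-preserving maps.

\section{Computability}

We follow the terminology of \cite{GHR09}, and refer to \cite{HR09,Wei00} for the standard facts recalled here.

\subsection{Computable metric spaces}

A \defin{computable metric space} (CMS) is a metric space $(X,d)$ with a dense sequence of \emph{ideal points} whose mutual distances are uniformly computable. We always assume that $X$ is complete and that $d\le 1$. Replacing $d$ by $\min(d,1)$ changes none of the notions below.

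A sequence converges \emph{effectively} if it has a computable modulus of convergence. A point is \defin{computable} if it is the effective limit of a computable sequence of ideal points. An \emph{ideal ball} is an open ball with ideal center and positive rational radius. A \defin{constructive open set} is the union of a recursively enumerable family of ideal balls. A \defin{constructive $\boldsymbol{G_\delta}$-set} is the intersection of a sequence of uniformly constructive open sets. A map into a CMS is \defin{computable on} $D\subseteq X$ if the preimages of ideal balls are the traces on $D$ of uniformly constructive open sets.

Let $U$ be a constructive open set. We write $B(s',\rho')\Subset U$ if some ball $B(s,\rho)$ in the enumeration of $U$ satisfies $d(s,s')+\rho'<\rho$. This relation is semi-decidable, and it implies that the closure of $B(s',\rho')$ lies in $U$. For each $\epsilon>0$, the ideal balls $B'\Subset U$ of radius at most $\epsilon$ cover $U$.

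\subsection{Computable measures}

All measures are Borel probability measures. A measure $m$ is \defin{computable} if and only if the measures of constructive open sets are uniformly lower semi-computable. Consequently, if $m(D)=1$ and $f:D\to\R$ is computable on $D$, then the relations $m\{f>t\}>q$ and $m\{f<t\}>q$ are semi-decidable, uniformly in $f$ and in the rationals $t,q$.

Let $h_1,h_2,\ldots$ be an effective list of the functions
\[
x\mapsto \min\Big\{q_0,\ \max_{1\le l\le p}\big(q_l-d(x,s_l)\big)^+\Big\},
\]
where the $s_l$ are ideal points and $q_0,\ldots,q_p\in(0,1]$ are rational. They are uniformly computable, $1$-Lipschitz and take values in $[0,1]$. The indicator of a non-empty open set is an increasing limit of functions of the form $h_i/q_0$. By the portmanteau theorem, $\nu_n\to\nu$ weakly if and only if $\int h_i\,d\nu_n\to\int h_i\,d\nu$ for all $i$.

We need two elementary lemmas.

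\begin{lemma}\label{lem_weight}
If $m$ is computable and $m(Y)>0$, there is a computable measure $m'\ll m$ with $m'(Y)>3/4$.
\end{lemma}

\begin{proof}
By outer regularity there is a function $g=h_i/q_0$, with values in $[0,1]$, such that $\int|g-1_Y|\,dm<m(Y)/5$. Put $dm'=g\,dm/\int g\,dm$. Then $m'(X\setminus Y)<(1/5)/(4/5)=1/4$. For a constructive open set $U$, the number $\int_U g\,dm=\int_0^1 m(U\cap\{g>t\})\,dt$ is lower semi-computable, uniformly in $U$. The same holds for $1-g$, so $\int g\,dm$ is computable. Hence $m'$ is computable.
\end{proof}

\begin{lemma}[Quantiles]\label{lem_quantile}
Let $m$ be computable, $m(D)=1$, and let $f:D\to[0,1]$ be computable on $D$. From $f$ and a rational $\delta>0$ one can compute a rational $t$ such that
\[
m\{f<t\}>2/3\qquad\text{and}\qquad m\{f>t-\delta\}>1/4 .
\]
If $m\{a\le f\le b\}>3/4$, then any such $t$ satisfies $a<t<b+\delta$.
\end{lemma}

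\begin{proof}
Both inequalities are semi-decidable, so it is enough that a solution exists. Let $t_0=\inf\{t:m\{f<t\}>2/3\}$ and take a rational $t\in(t_0,t_0+\delta)$. The first inequality holds. For $t-\delta<t'<t_0$ we have $m\{f\ge t'\}\ge1/3$, which gives the second. For the last assertion, a set of measure greater than $3/4$ meets both $\{f<t\}$ and $\{f>t-\delta\}$.
\end{proof}

\section{Constructive recurrence}\label{sec_rec}

In this section we fix the following objects:
\begin{itemize}
\item a constructive $G_\delta$-set $D=\bigcap_{k\ge1}D_k$ in a complete CMS $X$;
\item maps $S_j:D\to D$, $j\ge1$, uniformly computable on $D$;
\item a metric $\Delta$ on $D$, which is a Borel function on $D\times D$ and satisfies $d\le\Delta\le1$.
\end{itemize}
The reader may think of the iterates $S_j=T^j$ of a map and of the metric $\Delta(x,y)=\sup_{n\ge0} d(T^nx,T^ny)$. The discrete metric will also be used.

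\begin{definition}
Let $\lambda$ be a measure with $\lambda(D)=1$. The family $(S_j)$ is \defin{recurrent} for $\lambda$ if for every Borel set $A\subseteq D$:
\begin{enumerate}
\item if $\lambda(A)=0$, then $\lambda(S_j^{-1}A)=0$ for all $j$;
\item if $\lambda(A)>0$, then $\lambda$-almost every $z$ satisfies $S_jz\in A$ for infinitely many $j$.
\end{enumerate}
\end{definition}

Let $Q$ be the Hilbert cube of sequences $(a_i)_{i\ge1}$ in $[0,1]$, with the distance $\|a-b\|=\sum_i2^{-i}|a_i-b_i|$.

\begin{definition}
A \defin{statistic} is a sequence of maps $F_n:D\to Q$, $n\geq1$, uniformly computable on $D$, such that for all $x,y\in D$ and all $j,n$,
\begin{equation}\label{eq_stat}
\|F_n(S_jx)-F_n(x)\|\le j/n,\qquad \|F_n(x)-F_n(y)\|\le\Delta(x,y).
\end{equation}
\end{definition}

\begin{definition}
A \defin{rate} is a computable sequence $r=(r_j)$ of non-negative rationals converging to $0$. For a Borel set $A\subseteq D$ let
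\[
W_r(A)=\{y\in D:\ \exists z\in A\ \ \forall j\ \ \Delta(S_jy,S_jz)\le r_j\},
\]
and let $W(A)$ be the union of the sets $W_r(A)$ over all rates.
\end{definition}

There are countably many rates. The sets $W_r(A)$ and $W(A)$ are analytic, hence measurable for every measure, and they contain $A$.

\subsection{Computable points from recurrence}

\begin{theorem}\label{thm_rec}
Let $\lambda$ and $m$ be measures with $\lambda(D)=m(D)=1$, and let $(F_n)$ be a statistic. Suppose that:
\begin{enumerate}
\item $(S_j)$ is recurrent for $\lambda$;
\item $F_n$ converges $\lambda$-almost everywhere to a constant $\ell\in Q$;
\item $m$ is computable, and $m(W(A))>0$ for every Borel set $A\subseteq D$ with $\lambda(A)=1$.
\end{enumerate}
Then there is a uniformly computable sequence of points $x\in D\cap\supp(\lambda)$, dense in $\supp(\lambda)$, each of which satisfies $F_n(x)\to\ell$.
\end{theorem}

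We first prove two lemmas, under the hypotheses of the theorem. The first one reduces hypothesis (3) to a single rate and a large set.

\begin{lemma}[Normal form]\label{lem_normal}
After replacing $m$ by a computable measure absolutely continuous with respect to it, there are a rate $r$ and a set $Y\subseteq D$ such that $m(Y)>3/4$, $F_n\to\ell$ on $Y$, and
\begin{equation}\label{eq_Y}
m\big(Y\setminus W_r(A)\big)=0\quad\text{for every Borel set $A\subseteq D$ with }\lambda(A)=1 .
\end{equation}
\end{lemma}

\begin{proof}
Suppose that for each rate $r$ there is a set $A_r$ of full $\lambda$-measure with $m(W_r(A_r))=0$. Then $\bigcap_rA_r$ contradicts (3). So there is a rate $r$ with $m(W_r(A))>0$ whenever $\lambda(A)=1$.

The infimum of these numbers is attained, at the intersection $A_0$ of a minimizing sequence. We may assume that $F_n\to\ell$ on $A_0$. Put $Y=W_r(A_0)$, so that $m(Y)>0$. If $\lambda(A)=1$, then $W_r(A\cap A_0)$ is a subset of $Y$ of the same measure. This gives \eqref{eq_Y}.

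Let $y\in Y$, with witness $z\in A_0$. By \eqref{eq_stat}, $\|F_n(y)-F_n(z)\|\le2j/n+r_j$ for all $j$ and $n$, so $F_n(y)\to\ell$. Finally apply Lemma \ref{lem_weight}.
\end{proof}

From now on $m$, $r$ and $Y$ are as in Lemma \ref{lem_normal}. We cannot compute $\ell$, nor how fast $F_n$ approaches it. The second lemma provides substitutes for both.

\begin{lemma}\label{lem_tol}
There are uniformly computable points $c_n\in Q$ and computable rationals $t(N,N')$, for $1\le N\le N'<\infty$, with the following properties. Put
\[
e_n=\|F_n-c_n\|,\qquad e_{N,N'}=\max_{N\le n\le N'}e_n,\qquad e_{N,\infty}=\sup_{n\ge N}e_n,
\]
and $t_*(N)=\liminf_{N'\to\infty}t(N,N')$. Then:
\begin{enumerate}
\item $c_n\to\ell$;
\item $\sup_{N'\ge N}t(N,N')\to0$ as $N\to\infty$;
\item $m\{e_{N,\infty}\le t_*(N)\}\ge2/3$ for every $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem_quantile} to the $i$-th coordinate of $F_n$ with $\delta=1/n$, and let the $i$-th coordinate of $c_n$ be $\min(1,t)$. Fix $i$ and $\epsilon>0$. For large $n$, the $i$-th coordinate of $F_n$ is within $\epsilon$ of $\ell_i$ on a set of measure greater than $3/4$. The last assertion of Lemma \ref{lem_quantile} then gives (1). In particular $e_n\to0$ on $Y$.

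Let $t(N,N')\in(0,2)$ be given by Lemma \ref{lem_quantile} for $f=e_{N,N'}$ and $\delta=1/N$. Given $\epsilon>0$, for large $N$ we have $m\{e_{N,\infty}\le\epsilon\}>3/4$. Hence $t(N,N')<\epsilon+1/N$ for all $N'$, which gives (2).

Finally, let $\epsilon>0$ and $N''\ge N$. There is $N'\ge N''$ with $t(N,N')<t_*(N)+\epsilon$, so
\[
m\{e_{N,N''}\le t_*(N)+\epsilon\}\ge m\{e_{N,N'}<t(N,N')\}>2/3 .
\]
Letting $N''\to\infty$ and then $\epsilon\to0$ gives (3).
\end{proof}

By \eqref{eq_stat}, the functions $e_n$, $e_{N,N'}$ and $e_{N,\infty}$ are $1$-Lipschitz for $\Delta$, and $e_n\circ S_j\le e_n+j/n$.

\begin{proof}[Proof of Theorem \ref{thm_rec}]
Starting from an ideal ball $B_1=B(s_1,\rho_1)$ with $\rho_1\le1$, we construct ideal balls $B_k=B(s_k,\rho_k)$ with $\rho_k\le1/k$ and integers $N_1<N_2<\cdots$. These data define functions on $D$:
\begin{align*}
\varphi_1&=\rho_1-d(\cdot,s_1),\\
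\varphi_{k+1}&=\min\big\{\rho_{k+1}-d(\cdot,s_{k+1}),\ \ t(N_k,N_{k+1})+4/k-e_{N_k,N_{k+1}}\big\}.
\end{align*}
Each $\varphi_k$ is computable on $D$, is $1$-Lipschitz for $\Delta$, and is at most $1/k$. Let $U_k\subseteq B_k\cap D_k$ be a constructive open set, obtained effectively from these data, with $U_k\cap D=\{\varphi_k>0\}$. We require that $B_{k+1}\Subset U_k$ and that the following \emph{certificate} holds:
\begin{equation}\tag{$C_k$}
m\big\{y\in D:\ \varphi_k(S_jy)>r_j\ \text{ for some }j\le N_k/k\big\}>2/3 .
\end{equation}
Both requirements are semi-decidable.

The first claim says that the certificate, which concerns a finite time, guarantees the presence of points which behave well forever.

\begin{claim}\label{claim_sound}
If $(C_k)$ holds, then the set
\[
A_k=\{\varphi_k>0\}\cap\{e_{N_k,\infty}\le t_*(N_k)+2/k\}
\]
has positive $\lambda$-measure.
\end{claim}

Suppose that $\lambda(A_k)=0$. By recurrence, $Z=D\setminus\bigcup_jS_j^{-1}A_k$ has full $\lambda$-measure. Consider the set in $(C_k)$, the set $\{e_{N_k,\infty}\le t_*(N_k)\}$ and the set $W_r(Z)$. Their $m$-measures are at least $2/3$, $2/3$ and $3/4$, by Lemma \ref{lem_tol} and \eqref{eq_Y}. Since $1/3+1/3+1/4<1$, they have a common point $y$.

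Let $z\in Z$ witness that $y\in W_r(Z)$, and let $j\le N_k/k$ satisfy $\varphi_k(S_jy)>r_j$. Then $r_j<1/k$. Since $\Delta(S_jy,S_jz)\le r_j$, we have $\varphi_k(S_jz)>0$. Moreover, for every $n\ge N_k$,
\[
e_n(S_jz)\le e_n(S_jy)+r_j\le e_n(y)+j/n+r_j\le t_*(N_k)+2/k .
\]
Thus $S_jz\in A_k$, which contradicts $z\in Z$. The claim is proved.

The second claim will show that certificates can be found.

\begin{claim}\label{claim_complete}
Let $\psi:D\to\R$ be Borel and $1$-Lipschitz for $\Delta$, with $\lambda\{\psi>0\}>0$. Then there is $K$ such that
\[
m\{y\in D:\ \psi(S_jy)>r_j\ \text{ for some }j\le K\}>2/3 .
\]
\end{claim}

Choose $\eta>0$ with $\lambda\{\psi>\eta\}>0$. By recurrence, $\lambda$-almost every $z$ satisfies $\psi(S_jz)>\eta$ for infinitely many $j$. By \eqref{eq_Y}, $m$-almost every $y\in Y$ satisfies $\psi(S_jy)>\eta-r_j$ for infinitely many $j$. Now $\eta-r_j>r_j$ for large $j$, and $m(Y)>3/4$. The claim follows.

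\smallskip
\emph{First step.} We search for $N_1$ satisfying $(C_1)$. By the two claims, this search halts if and only if $\lambda(B_1)>0$.

\smallskip
\emph{Inductive step.} Suppose that $(C_k)$ holds. We search for an ideal ball $B_{k+1}\Subset U_k$ of radius at most $1/(k+1)$ and an integer $N_{k+1}>N_k$ satisfying $(C_{k+1})$. We must show that such a pair exists.

The balls allowed in the search cover $U_k\supseteq A_k$. By Claim \ref{claim_sound}, one of them, say $B'=B(s',\rho')$, satisfies $\lambda(A_k\cap B')>0$. The function
\[
\psi=\min\big\{\rho'-d(\cdot,s'),\ \ t_*(N_k)+3/k-e_{N_k,\infty}\big\}
\]
is positive on $A_k\cap B'$. Let $K$ be given by Claim \ref{claim_complete}. Every sufficiently large $N'>N_k$ satisfies
\[
N'\ge(k+1)K\qquad\text{and}\qquad t(N_k,N')\ge t_*(N_k)-1/k .
\]
With $B_{k+1}=B'$ and $N_{k+1}=N'$ we then have $\varphi_{k+1}\ge\psi$, so $(C_{k+1})$ holds. Hence the search halts. Note that $t_*$, $\psi$ and $\lambda$ occur in this verification only, and not in the search.

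\smallskip
\emph{The point.} We have $\overline{B}_{k+1}\subseteq U_k\subseteq B_k\cap D_k$. By completeness, the balls $B_k$ have a unique common point $x$, and $x\in D$. It is computable, since $d(s_k,x)\le1/k$. It lies in $\supp(\lambda)$, since $\lambda(B_k)\ge\lambda(A_k)>0$ for all $k$. Finally $x\in U_{k+1}\cap D$, so $\varphi_{k+1}(x)>0$, and therefore
\[
\|F_n(x)-c_n\|<t(N_k,N_{k+1})+4/k\qquad\text{for }N_k\le n\le N_{k+1}.
\]
By Lemma \ref{lem_tol}, $F_n(x)\to\ell$.

Running the construction in parallel from all ideal balls $B_1$ of radius at most $1$, we obtain a point in each of those that have positive $\lambda$-measure. This is the required sequence.
\end{proof}

\begin{remark}\label{rem_uniform}
The algorithm needs programs for $D$, $S_j$, $F_n$, and for the measure and rate of Lemma \ref{lem_normal}. If $m\ll\lambda$, that lemma holds for $m$ itself with $r=0$ and $m(Y)=1$. In this case a single algorithm produces the points from programs for $D$, $S_j$, $F_n$ and $m$.
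\end{remark}

\section{Pseudorandom points and dynamical systems}

By a \defin{computable system} we mean a constructive $G_\delta$-set $D$ in a complete CMS, with a map $T:D\to D$ which is computable on $D$. This includes the almost everywhere computable endomorphisms of \cite{GHR09,GHR10}: take for $D$ the set of points whose whole orbit stays in the domain of computability.

\begin{definition}
A point $x\in D$ is \defin{$\boldsymbol{\mu}$-typical} if
\[
\lim_{n\to\infty}\frac1n\sum_{l<n}f(T^lx)=\int f\,d\mu
\]
for every bounded continuous function $f:X\to\R$.
\end{definition}

Equivalently, $F_n(x)\to\ell$, where
\begin{equation}\label{eq_F}
F_n(x)=\Big(\frac1n\sum_{l<n}h_i(T^lx)\Big)_{i\ge1},\qquad \ell=\Big(\int h_i\,d\mu\Big)_{i\ge1}.
\end{equation}
These maps are uniformly computable on $D$, and
\begin{equation}\label{eq_shift}
\|F_n(Tx)-F_n(x)\|\le1/n .
\end{equation}

\subsection{Computable typical points}

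\begin{definition}
The \defin{effective stable set} $\Weff(A)$ of a Borel set $A\subseteq D$ is the set of $y\in D$ such that, for some $z\in A$, the sequence $d(T^ny,T^nz)$ converges effectively to $0$.
\end{definition}

The modulus of convergence may depend on $y$ in an arbitrary way. For instance, any exponential or polynomial convergence is effective.

\begin{theorem}\label{thm_main}
Let $T:D\to D$ be a computable system and $\mu$ an ergodic invariant measure with $\mu(D)=1$. Suppose that there is a computable measure $m$, with $m(D)=1$, such that
\[
m\big(\Weff(A)\big)>0\qquad\text{for every Borel set $A\subseteq D$ with }\mu(A)=1 .
\]
Then there is a uniformly computable sequence of $\mu$-typical points of $\supp(\mu)$ which is dense in $\supp(\mu)$.
\end{theorem}

\begin{proof}
We apply Theorem \ref{thm_rec} with $\lambda=\mu$, $S_j=T^j$ and $\Delta(x,y)=\sup_{n\ge0}d(T^nx,T^ny)$. The sequence \eqref{eq_F} is a statistic, by \eqref{eq_shift} and because the $h_i$ are $1$-Lipschitz. Hypotheses (1) and (2) follow from invariance and Birkhoff's theorem.

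If $d(T^ny,T^nz)\to0$ effectively, then this sequence is bounded by a non-increasing rate $r$. Hence $\Delta(T^jy,T^jz)\le r_j$ for all $j$. So $\Weff(A)\subseteq W(A)$, and hypothesis (3) holds.
\end{proof}

\begin{corollary}\label{cor_nonsing}
Let $T:D\to D$ be a computable system, $\mu$ an ergodic invariant measure and $m$ a computable measure, with $\mu(D)=m(D)=1$. If $\mu$ and $m$ are not mutually singular, then the computable $\mu$-typical points are dense in $\supp(\mu)$.
\end{corollary}

\begin{proof}
If $\mu(A)=1$ then $m(A)>0$, and $A\subseteq\Weff(A)$.
\end{proof}

\subsection{Application: Lyapunov exponents}

Since no speed of convergence is needed, the points can be required to satisfy other limit theorems as well. Here is an example.

\begin{corollary}
In the setting of Corollary \ref{cor_nonsing}, let $L:D\to GL_p(\R)$ be computable on $D$, with $L$ and $L^{-1}$ bounded. Put $L_n(x)=L(T^{n-1}x)\cdots L(x)$, and let $\chi$ be the top Lyapunov exponent of $L$ for $\mu$. Then the computable $\mu$-typical points with $\frac1n\log\|L_n(x)\|\to\chi$ are dense in $\supp(\mu)$.
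\end{corollary}

\begin{proof}
Let $C\ge2$ be an integer bounding $\|L^{\pm1}\|$. Add to \eqref{eq_F} the coordinate
\[
\frac12+\frac{\log\|L_n(x)\|}{4n\log C}\in[0,1].
\]
Since $L_n(Tx)=L(T^nx)L_n(x)L(x)^{-1}$, inequality \eqref{eq_shift} still holds. We thus have a statistic for $S_j=T^j$ and the discrete metric $\Delta$. It converges $\mu$-almost everywhere to a constant, by the theorem of Furstenberg and Kesten \cite{FK60}. Theorem \ref{thm_rec} applies because $A\subseteq W(A)$.
\end{proof}

\section{Dynamical systems having computable typical points}\label{sec_examples}

In this section $X$ is a compact interval or a compact Riemannian manifold. We assume that it carries a CMS structure, with a distance equivalent to the Riemannian one, for which the normalized Lebesgue measure $m$ is computable. The \emph{basin} of an invariant measure is its set of typical points. The measure is \emph{physical} if its basin has positive Lebesgue measure.

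\subsection{Absolutely continuous measures}

Corollary \ref{cor_nonsing} immediately gives the following.

\begin{corollary}\label{cor_acip}
Let $T:D\to D$ be a computable system with $m(D)=1$. For every ergodic invariant measure $\mu\ll m$, the computable $\mu$-typical points are dense in $\supp(\mu)$.
\end{corollary}

Such measures need not be computable, even for piecewise linear maps. We use a map of the type introduced in \cite{GW88}.

\begin{example}
Let $(\delta_k)_{k\ge1}$ be a computable sequence of non-negative rationals whose sum $\delta<1/2$ is not computable. Put
\[
x_0=1,\qquad x_n=2^{-n}+\sum_{k\ge n}\delta_k/k\quad(n\ge1).
\]
The $x_n$ decrease strictly to $0$, and $\sum_{n\ge0}x_n=2+\delta$. They are uniformly computable, because $\sum_{k\ge K}\delta_k/k\le1/K$.

Let $I_n=(x_{n+1},x_n]$. Let $T$ be increasing and affine on each $I_n$, with $T(I_0)=(0,1]$ and $T(I_n)=I_{n-1}$ for $n\ge1$. It is a computable system on the set of points whose orbit avoids $0$ and all the $x_n$.

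The measure $\mu$ which has constant density on each $I_n$ and satisfies $\mu(I_n)=x_n/(2+\delta)$ is invariant, since $x_{n+1}+x_0|I_n|=x_n$. It is ergodic, since the partition $(I_n)$ codes it as an irreducible stationary Markov chain. It is not computable, since it has no atoms and $\mu(I_0)=1/(2+\delta)$. Nevertheless its computable typical points are dense in $[0,1]$.
\end{example}

\subsection{Hyperbolic SRB measures}

Let $T$ be a $C^2$ diffeomorphism of a compact manifold. An ergodic measure $\mu$ is a \emph{hyperbolic SRB measure} if it has a positive Lyapunov exponent and no zero exponent, and its conditional measures on unstable manifolds are absolutely continuous (see \cite{You02}). Put
\[
W^s(z)=\Big\{y:\ \limsup_{n\to\infty}\frac1n\log d(T^ny,T^nz)<0\Big\}.
\]
We use the following fact, by which Pugh and Shub \cite{PS89} prove that these measures are physical:

\smallskip
\emph{If $\mu$ is a hyperbolic SRB measure and $\mu(A)=1$, then $\bigcup_{z\in A}W^s(z)$ contains a set of positive Lebesgue measure.}
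\smallskip

We recall the reason. Some local unstable manifold meets the intersection of $A$ with a Pesin block in a set of positive leaf volume. By the absolute continuity of the stable lamination, the local stable manifolds through this set fill a set of positive volume.

\begin{theorem}\label{thm_srb}
Let $T$ be a computable $C^2$ diffeomorphism of a compact manifold. For every hyperbolic SRB measure $\mu$ of $T$, the computable $\mu$-typical points are dense in $\supp(\mu)$.
\end{theorem}

\begin{proof}
If $y\in W^s(z)$, then $d(T^ny,T^nz)\le Cq^n$ for some rationals $C>0$ and $q\in(0,1)$. So $\bigcup_{z\in A}W^s(z)\subseteq\Weff(A)$, and Theorem \ref{thm_main} applies with $m$ the Lebesgue measure.
\end{proof}

We remark that nothing is assumed on the decay of correlations, or on the computability of the invariant manifolds and Pesin blocks.

\subsection{Interval maps}

A critical point of a $C^2$ interval map is \emph{non-flat} if, in $C^2$ charts, the map has the form $x\mapsto\pm|x|^\alpha$ near it. Here $\alpha\ge2$, and the sign may depend on the side.

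An \emph{ergodic component} of Lebesgue measure is a Borel set $E$ with $m(E)>0$ and $T^{-1}E=E$, such that every Borel set $E'\subseteq E$ with $T^{-1}E'=E'$ has measure $0$ or $m(E)$. We use the following consequence of Theorems 1 and 2 of Lyubich \cite{Lyu91} (see also van Strien and Vargas \cite{SV04}):

\smallskip
\emph{For a $C^2$ interval map with finitely many critical points, all non-flat, there are finitely many ergodic components such that almost every point either lies in one of them or has an orbit converging to a periodic orbit.}
\smallskip

The map may be dissipative on these components, and its physical measures need not be ergodic. For this reason we return to Theorem \ref{thm_rec}, and allow the maps $S_j$ to move backwards as well as forwards.

\begin{theorem}\label{thm_interval}
Let $T:[0,1]\to[0,1]$ be a computable $C^2$ map with finitely many critical points, all non-flat. Then every physical measure $\mu$ of $T$ has a computable typical point.
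\end{theorem}

\begin{proof}
The basin of $\mu$ is equal to its preimage under $T$. By the result just quoted, one of two cases occurs.

\smallskip
\emph{Case 1: a subset of the basin of positive measure consists of points converging to periodic orbits.} Then $\mu$ is carried by one periodic orbit $P$, of period $q$ say, and these points converge to $P$. Since $T$ is finite-to-one, one of them, $x$, never lands on $P$. Let $p=\lim_nT^{qn}x$.

The map $T^q$ is strictly monotone on each side of $p$, near $p$. Hence for large $n$ the points $T^{2qn}x$ lie on one side of $p$, in an interval ending at $p$ on which $T^{2q}$ is increasing. For such $n$, all points between $T^{2qn}x$ and $p$ converge to $P$. So the basin contains an interval, and therefore a rational point.

\smallskip
\emph{Case 2: the basin contains almost all of an ergodic component $E$.} Let $I_1,\ldots,I_q$ be the maximal closed intervals of monotonicity. Each turning point is the unique point of extremum of $T$ on some rational interval, so it is computable. Let $G_i(x)$ be the point of $I_i$ whose image is closest to $x$. The maps $G_i:[0,1]\to I_i$ are computable, and $G_i$ inverts $T$ on $T(I_i)$.

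Let $\mathcal C$ be the smallest set which contains the endpoints of the $I_i$ and is closed under $T$ and the $G_i$. It is a uniformly computable sequence of points. So $D=[0,1]\setminus \mathcal C$ is a constructive $G_\delta$-set with $m(D)=1$. Define on $D$
\[
R_0=T,\qquad R_i(x)=\begin{cases}G_i(x)&\text{if }x\in T(I_i),\\ x&\text{otherwise}\end{cases}\qquad(1\le i\le q).
\]
These maps send $D$ into $D$. Indeed, if $x\in I_i$ and $Tx\in \mathcal C$, then $x=G_i(Tx)\in \mathcal C$; and if $x\in T(I_i)$ and $G_i(x)\in \mathcal C$, then $x=T(G_i(x))\in \mathcal C$. They are computable on $D$, because the endpoints of $T(I_i)$ belong to $\mathcal C$.

Let $(S_j)$ be an effective list of all finite compositions of the $R_i$, in which each one occurs infinitely often and $S_j$ has at most $j$ factors. Let $\Delta$ be the discrete metric. By \eqref{eq_shift}, each $R_i$ changes $F_n$ by at most $1/n$. So \eqref{eq_F} is a statistic.

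Let $\lambda$ be the normalized restriction of $m$ to $E$. We check that $(S_j)$ is recurrent for $\lambda$. Since $T$ is $C^1$ with finitely many critical points, images and preimages of Lebesgue null sets are null. As the $R_i$ send $E\cap D$ into itself, preimages under $S_j$ of $\lambda$-null sets are $\lambda$-null. Now let $A\subseteq E\cap D$ have positive measure. The set $\bigcup_jS_j^{-1}A$ consists of the points whose forward orbit meets the forward orbit of some point of $A$. It contains $A$, lies in $E$, and is equal to its preimage under $T$. Hence it has full $\lambda$-measure. Since each composition is listed infinitely often, recurrence follows.

Hypothesis (2) of Theorem \ref{thm_rec} holds because $\lambda$-almost every point is $\mu$-typical. Hypothesis (3) holds because $\lambda\ll m$ and $A\subseteq W(A)$. The theorem gives a computable $\mu$-typical point.
\end{proof}

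Rojas and Yampolsky \cite{RY25} construct computable parameters $a$ for which the map $x\mapsto ax(1-x)$ has a non-computable physical measure. By Theorem \ref{thm_interval}, each of these measures is the limit distribution of a computable orbit.

\section{Physical measures without computable typical points}

Let $\T=\R/\mathbb Z$. We identify the projective line $\PP=\R\cup\{\infty\}$ with $\T$ by the computable diffeomorphism $u\mapsto-\cot\pi u$.

\begin{theorem}\label{thm_counter}
\begin{enumerate}
\item There is a computable $C^\infty$ diffeomorphism of $\T^2$, with a fixed point $p$, such that Lebesgue almost every point is $\delta_p$-typical and no computable point is.
\item There is a computable $C^\infty$ diffeomorphism of $\T^3$, with a fixed point $p$, such that Lebesgue almost every orbit converges to $p$ and no computable point is $\delta_p$-typical.
\end{enumerate}
\end{theorem}

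In (2), the measure $\delta_p$ satisfies all the hypotheses of Theorem \ref{thm_main}, except that the attraction is not effective.

\subsection{Slowing down a family of diffeomorphisms}

Call a map \emph{effectively smooth} if its partial derivatives of all orders are uniformly computable. Divide $[0,1)$ into the consecutive intervals $J_0,K_0,J_1,K_1,\ldots$, where
\[
J_k=[1-4^{-k},\,1-4^{-k}/2],\qquad K_k=[1-4^{-k}/2,\,1-4^{-k-1}].
\]

\begin{lemma}\label{lem_slow}
Let $\Sigma$ be a torus and $(H_s)_{s\in[0,1)}$ a family of diffeomorphisms of $\Sigma$. Suppose that $H_s(u)$ and $H_s^{-1}(u)$ are effectively smooth in $(s,u)$, and that $H_s$ does not depend on $s$ on each $J_k$. Then there is a computable $C^\infty$ diffeomorphism $T$ of $\T\times\Sigma$ which is the identity on $\{0\}\times\Sigma$ and has the following properties for each $s\in(0,1)$.
\begin{enumerate}
\item $T^n(s,H_s(u))=(s_n,H_{s_n}(u))$ for all $u$, where $s_n$ increases to $1$ and does not depend on $u$.
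\item The set of $n$ with $s_n\in\bigcup_kK_k$ has density zero.
\item Let $n_k$ be the number of $n\geq0$ with $s_n\le\max J_k$. The proportion of $n<n_k$ with $s_n\in J_k$ tends to $1$ as $k\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V$ be the image of the vector field $\partial_s$ under $(s,u)\mapsto(s,H_s(u))$. It is effectively smooth on $[0,1)\times\Sigma$, and it equals $\partial_s$ on each $J_k\times\Sigma$. Choose functions $\chi_k,\xi_k:\T\to[0,1]$, effectively smooth uniformly in $k$, such that:
\begin{itemize}
\item $\chi_k=1$ on $K_k$, and $\chi_k=0$ outside the union of $K_k$ and the adjacent thirds of $J_k$ and $J_{k+1}$;
\item $\xi_k$ is positive exactly on the interior of $J_k$.
\end{itemize}
We take
\[
\sigma=\sum_{k\ge0}(\alpha_k\chi_k+\beta_k\xi_k),
\]
where $\alpha_k,\beta_k$ are computable sequences of positive rationals such that the fields $\alpha_k\chi_kV$ and $\beta_k\xi_kV$ have $C^k$ norm at most $2^{-k}$. Then $\sigma V$ extends by zero to an effectively smooth vector field on $\T\times\Sigma$. Its time-one map $T$ is a $C^\infty$ diffeomorphism. It is computable, by Euler's scheme and Gronwall's inequality. Since $\sigma>0$ on $(0,1)$, property (1) holds.

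To obtain (2) and (3), we fix all the $\alpha_k$ first and then choose the $\beta_k$ inductively. The flow crosses $K_k$ in time at most $1/\alpha_k$. For $k\ge1$ it crosses $J_k$ in the time $\theta_k=\int_{J_k}ds/\sigma$, which is finite and computable from $\alpha_{k-1}$, $\alpha_k$ and $\beta_k$. On the middle third of $J_k$ we have $\sigma\le\beta_k$, so $\theta_k\ge|J_k|/(3\beta_k)$. We can therefore choose $\beta_k$ so small that
\begin{equation}\label{eq_dwell}
\theta_k\ge k\Big(\sum_{0\le i\le k}(1/\alpha_i+1)+\sum_{1\le i<k}(\theta_i+1)\Big).
\end{equation}

The number of iterates in an interval crossed by the orbit differs from the crossing time by at most $1$. Let $k$ be large. If $s_n\in K_k\cup J_{k+1}$, then $n\ge\theta_k-1$. By \eqref{eq_dwell}, at most $\theta_k/k$ of the points $s_0,\ldots,s_n$ lie in $\bigcup_iK_i$. This gives (2). Similarly, apart from the finitely many iterates in $J_0$, at most $\theta_k/k$ iterates precede $J_k$, while at least $\theta_k-1$ lie in $J_k$. This gives (3).
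\end{proof}

\subsection{The examples}

Fix a computable sequence of rationals $c_k$ converging to a non-computable real $\tau$. We also need the classical covering of the computable reals by small intervals. There are computable sequences of rationals $a_k$ and $\epsilon_k\in(0,1/4]$ such that $\sum_k\epsilon_k<\infty$ and
\begin{equation}\label{eq_cover}
\text{every computable real $u$ satisfies $|u-a_k|\le\epsilon_k$ for infinitely many $k$.}
\end{equation}
To get them, run all programs in parallel. Whenever the program number $e\geq0$ halts on the input $e+n+2$, where $n\geq0$, and outputs a rational $a$, list the pair $(a,2^{-e-n-2})$.

\begin{proof}[Proof of Theorem \ref{thm_counter}]
(1) Let $\Sigma=\T\cong\PP$. For $s\in J_k$ put $H_s=H^{(k)}$, where
\[
H^{(k)}(u)=c_k-\epsilon_k\cot\pi(u-a_k)\in\PP\qquad(u\in\T).
\]
On $K_k$, pass from $(c_k,\epsilon_k,a_k)$ to $(c_{k+1},\epsilon_{k+1},a_{k+1})$ by convex interpolation, using an effectively smooth step function which is flat at both ends. Each $H_s$ is a diffeomorphism. Let $T$ be given by Lemma \ref{lem_slow}, and let $p=(0,\tau)$.

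Write $|t|_\T$ for the distance from $t$ to $\mathbb Z$. For each integer $L$, the Borel-Cantelli lemma shows that almost every $u$ satisfies $|u-a_k|_\T\ge L\epsilon_k$ for all large $k$. Since $|\cot\pi t|\le1/(\pi|t|_\T)$, we get $H^{(k)}(u)\to\tau$ for almost every $u$. For such $u$ and any $s\in(0,1)$, the point $(s,H_s(u))$ is $\delta_p$-typical, by properties (1) and (2) of the lemma. The map $(s,u)\mapsto(s,H_s(u))$ is a diffeomorphism of $(0,1)\times\Sigma$, so these points have full Lebesgue measure.

Now let $(s,x)$ be computable. If $s=0$, it is a fixed point different from $p$, so it is not $\delta_p$-typical. Otherwise $u=H_s^{-1}(x)$ is computable. By \eqref{eq_cover}, for infinitely many $k$,
\[
|H^{(k)}(u)-c_k|\ge\epsilon_k\cot\pi\epsilon_k\ge1/4 ,
\]
where the left side may be infinite. We used that $\tan\pi\epsilon\le4\epsilon$ on $[0,1/4]$. By property (3) of the lemma, along these $k$ the proportion of the first $n_k$ iterates lying in $\T\times(\tau-1/8,\tau+1/8)$ tends to $0$. So $(s,x)$ is not $\delta_p$-typical.

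\smallskip
(2) Let $\Sigma=\PP\times\PP$. Let $b_k:\PP\to[0,1]$ be effectively smooth, uniformly in $k$, equal to $1$ on $[a_k-\epsilon_k,a_k+\epsilon_k]$ and to $0$ outside $[a_k-2\epsilon_k,a_k+2\epsilon_k]$. For $s\in J_k$ put $H_s=H^{(k)}$, where
\[
H^{(k)}(u,v)=\big(c_k+2^{-k}u,\ \ 2^{-k}v+b_k(u)\big).
\]
On $K_k$ interpolate the data $(c_k,2^{-k},b_k)$ as before. Each $H_s$ is a diffeomorphism of $\Sigma$. Let $T$ be given by Lemma \ref{lem_slow}, and let $p=(0,\tau,0)$.

For almost every $(u,v)\in\R^2$ we have $b_k(u)=0$ for all large $k$. Then $H_s(u,v)\to(\tau,0)$ as $s\to1$, so the orbit of $(s,H_s(u,v))$ converges to $p$ for every $s\in(0,1)$.

A computable point with $s=0$ is again a fixed point different from $p$. Any other computable point has the form $(s,H_s(u,v))$ with $(u,v)$ computable. If $u$ or $v$ is $\infty$, the corresponding coordinate equals $\infty$ along the whole orbit. Otherwise \eqref{eq_cover} gives $b_k(u)=1$ for infinitely many $k$, and along these $k$ the last coordinate of $H^{(k)}(u,v)$ tends to $1$. By property (3) of the lemma, the point is not $\delta_p$-typical.
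\end{proof}

\begin{remark}
These examples rely on flat functions, and we do not know whether real-analytic ones exist. Also, the hypothesis of Theorem \ref{thm_main} is only claimed to be sufficient, and our construction gives no bound on the time needed to compute the points.
\end{remark}

\end{document}
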